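\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Rot}{\operatorname{Rot}}

\begin{document}
\title{Zero--infinity laws for escaping and transient sets of expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff measure of the $\alpha$-escaping sets of H\"older $\R^d$-extensions of expanding maps. For $\Z$-extensions, their dimension $\delta_\alpha$ was found by Gr\"oger, Jaerisch and Kesseb\"ohmer. For a gauge $r^{\delta_\alpha}g(\log(1/r))$ with $g$ non-decreasing, we show that the measure is zero or full according as $\sum g(n)n^{-\gamma}$ converges or diverges. Here $\gamma=d/2$ at the typical escape rate and $\gamma=d/2+1$ at every other interior rate. We also prove zero--infinity laws for the uniformly escaping sets and, for $d=1$, for the orbits escaping against the drift. In the latter case the critical correction is $\exp(a_*(\log(1/r))^{1/3})$ with an explicit constant $a_*$. The results apply to radial limit sets of $\Z^d$-covers of Schottky manifolds.
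\end{abstract}
\maketitle

\section{Introduction}

Hausdorff dimension is the usual way to quantify how much of a phase space is occupied by recurrent or by transient orbits. It is a coarse quantity, and often assigns the same number to sets of very different dynamical nature. In Diophantine approximation the finer information is given by Jarn\'ik's theorem, in which the convergence or divergence of a series decides whether a general Hausdorff measure is zero or infinite (see \cite{BDV}). The aim of this article is to prove laws of this kind for skew-periodic extensions of expanding maps.

Kleinian groups illustrate the problem. By a theorem of Bishop and Jones \cite{BJ}, the radial and uniformly radial limit sets of a non-elementary Kleinian group both have dimension equal to the Poincar\'e exponent. If $N$ is a normal subgroup of a Schottky group $G$ with quotient $\Z^d$, this exponent is $\delta_G$ for every $d$. Yet by the work of Rees \cite{Rees}, the radial limit set of $N$ has full $\delta_G$-dimensional measure for $d\le2$ and measure zero for $d\geq3$. In the second case one would like to know by how much the gauge has to be enlarged.

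Gr\"oger, Jaerisch and Kesseb\"ohmer \cite{GJK} introduced one-dimensional models in which a drift may also be present. For $\Z$-extensions of expanding interval maps they considered the orbits which return infinitely often to a bounded window around $n\alpha$, and those which never leave such a window. Their main theorem \cite[Theorem 1.5]{GJK} states that both sets have dimension $\delta_\alpha$, the $\alpha$-Poincar\'e exponent. Sets of the second kind had been studied by Fan and Schmeling \cite{FS}, and Liu \cite{Liu} found their dimension for all real-valued H\"older cocycles over transitive subshifts of finite type. Extensions with a reflecting boundary are treated in \cite{GJK2,JK}. These results concern dimension. The closest result on measures that we know of is due to Ma, Wen and Wu \cite{MWW}. It deals with the larger sets defined by atypical digit frequencies, for which only the power-law exponent of the gauge matters.

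Several of our ideas come from branching random walks. For $d=1$, our series test in the presence of drift has the same form as Hu's test for the minimal position \cite{Hu}. Our critical gauge for transient sets is the counterpart of Jaffuel's $n^{1/3}$ absorbing barrier \cite{Jaf}, which is also found from small deviation estimates and a differential equation. Its second order term appears in the work of Roberts on branching Brownian motion \cite{Rob}. No result of these papers is used below. Precise asymptotics for real Birkhoff sums conditioned to stay positive are due to Grama, Quint and Xiao \cite{GQX}. We need cruder bounds, but for all $d$ and without arithmetic assumptions, and we prove them directly.

Our setting is as follows. Let $(\Sigma,\sigma)$ be a mixing one-sided subshift of finite type over a finite alphabet with at least two letters. Let $\Sigma^\star$ be the set of admissible words, and write $[\omega]$ for cylinders and $S_nf$ for Birkhoff sums. The \emph{geometric potential} $\varphi:\Sigma\to(-\infty,0)$ is H\"older continuous, and we put $r_\omega:=\exp(\sup_{[\omega]}S_{|\omega|}\varphi)$. The \emph{coding map} $\Pi$ sends $\Sigma$ onto a subset $\Lambda$ of a Euclidean space and satisfies, for some $C$,
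\begin{enumerate}
\item[(G1)] $\operatorname{diam}\Pi[\omega]\le Cr_\omega$ for all $\omega\in\Sigma^\star$;
\item[(G2)] a set of diameter $r\in(0,1)$ meets $\Pi[\omega]$ for at most $C$ of the words $\omega$ that are minimal, in the prefix order, subject to $r_\omega\le r$.
\end{enumerate}
By bounded distortion and disjointness of the basic intervals, this holds for the repeller of a $C^{1+\epsilon}$ expanding Markov interval map $F$, with $\varphi=-\log|F'|\circ\Pi$. It also holds for limit sets of Schottky groups \cite{Bow79}.

The \emph{step function} is any H\"older continuous $\psi:\Sigma\to\R^d$, $d\ge1$. For $\alpha\in\R^d$ put $\psi_\alpha:=\psi-\alpha$ and define the \emph{$\alpha$-escaping set} and the \emph{uniformly $\alpha$-escaping set} by
\[
\mathbf E(\alpha):=\Pi\Big\{\liminf_{n\to\infty}|S_n\psi_\alpha|<\infty\Big\},\qquad
\mathbf E_u(\alpha):=\Pi\Big\{\sup_n|S_n\psi_\alpha|<\infty\Big\}.
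\]
The recurrent and uniformly recurrent sets are $\mathbf R:=\mathbf E(0)$ and $\mathbf R_u:=\mathbf E_u(0)$. In \cite{GJK}, $\Sigma$ is a full shift and $\psi$ is an integer depending on the first letter. The sets considered there are, up to countably many points, the unions of the integer translates of ours.

\begin{example}[Random walk model, {\cite[Example 1.1]{GJK}}]\label{ex:rw}
Let $F$ have two affine full branches with slopes $1/c_1$ and $1/c_2$, carrying the steps $-1$ and $+1$. If $c_1<c_2$, typical orbits drift to $+\infty$. The bounded orbits, the orbits tending to $-\infty$ and the recurrent orbits then form three sets of the same dimension $\delta_0=\log4/\log(1/(c_1c_2))$. We shall see that their sizes are in fact very different.
\end{example}

\subsection{Main results}
Let $\mathfrak P$ denote topological pressure and $\mu_f$ the invariant Gibbs measure of a H\"older potential $f$. Define $\delta=\dim_H\Lambda$ by $\mathfrak P(\delta\varphi)=0$, and call $\alpha_{\max}:=\int\psi\,d\mu_{\delta\varphi}$ the \emph{drift}. The \emph{rotation set} $\Rot(\psi)$ consists of the integrals of $\psi$ against invariant probability measures. We assume that it has non-empty interior. This is no restriction, since by Liv\v sic's theorem the components of $\psi$ orthogonal to its affine hull are cohomologous to constants.

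For $\alpha$ in the interior of $\Rot(\psi)$ define $s_\alpha:\R^d\to\R$ by
\[
\mathfrak P\big(s_\alpha(q)\varphi+\langle q,\psi_\alpha\rangle\big)=0 .
\]
This function has a unique minimiser $q_\alpha$, and we put $\delta_\alpha:=s_\alpha(q_\alpha)$. In the setting of \cite{GJK} this is the $\alpha$-Poincar\'e exponent, by \cite[Theorem 4.1]{GJK}. There is a \emph{dimension gap} $\delta_\alpha<\delta$ exactly when $\alpha\ne\alpha_{\max}$.

A \emph{gauge} is a continuous non-decreasing $h:(0,1]\to(0,\infty)$ with $h(0+)=0$, and $\HH^h$ is the associated Hausdorff measure. We call $h$ \emph{$\alpha$-regular} if
\[
h(r)=r^{\delta_\alpha}g(\log(1/r))\quad\text{with $g$ non-decreasing.}
\]

\subsubsection{Escaping sets}
\begin{thm}[Zero--full law]\label{thm:E}
Let $\alpha$ lie in the interior of $\Rot(\psi)$, let $h$ be $\alpha$-regular, and put
\[
\gamma:=\begin{cases}d/2&\text{if }\alpha=\alpha_{\max},\\ d/2+1&\text{if }\alpha\ne\alpha_{\max}.\end{cases}
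\]
Then
\[
\HH^h(\mathbf E(\alpha))=\begin{cases}0&\text{if }\sum_{n\geq1} g(n)n^{-\gamma}<\infty,\\ \HH^h(\Lambda)&\text{if }\sum_{n\geq1} g(n)n^{-\gamma}=\infty.\end{cases}
\]
If $\gamma>1$ and the series diverges, then $\HH^h$ is not $\sigma$-finite on $\mathbf E(\alpha)$.
\end{thm}

The obvious cover of $\mathbf E(\alpha)$ leads to the Poincar\'e series $\sum h(r_\omega)$, taken over the words which end in the window. This series behaves like $\sum g(n)n^{-d/2}$. The theorem says that it gives the correct test precisely when there is no dimension gap.

\begin{thm}\label{thm:Eu}
Let $\alpha$ lie in the interior of $\Rot(\psi)$ and let $h$ be any gauge. Then $\HH^h(\mathbf E_u(\alpha))=\infty$ if $\limsup_{r\to0}\log h(r)/\log r<\delta_\alpha$, and $\HH^h(\mathbf E_u(\alpha))=0$ otherwise.
\end{thm}

Together these theorems give $\dim_H\mathbf E(\alpha)=\dim_H\mathbf E_u(\alpha)=\delta_\alpha$ for every $d$. For step functions depending on the first letter of a full shift, boundary values of $\alpha$ reduce to interior ones (Proposition \ref{prop:face}). Thus all $\alpha$ are covered in the setting of \cite{GJK}. For general $\psi$ and $d\geq2$, even the dimension formula can fail on the boundary (Example \ref{ex:boundary}).

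\subsubsection{Transient sets}
Let $d=1$, let $0$ be an interior point of $\Rot(\psi)$, and assume $\alpha_{\max}>0$; the case $\alpha_{\max}<0$ is symmetric. By the ergodic theorem, $\HH^\delta$-almost every orbit tends to $+\infty$. We consider the sets
\[
\mathbf T_1^-:=\Pi\{S_n\psi\to-\infty\}\ \subset\ \mathbf T_2^-:=\Pi\Big\{\sup_nS_n\psi<\infty\Big\},
\]
which in the setting of \cite{GJK} have dimension $\delta_0$ \cite[Theorem 1.3]{GJK}. Put
\[
\kappa:=\frac{\pi^2}2\,q_0^2\,s_0''(q_0),\qquad a_*:=\frac32(6\kappa)^{1/3}.
\]

\begin{thm}\label{thm:T}
Let $h(r)=r^{\delta_0}\exp L(\log(1/r))$ be a $0$-regular gauge such that $L(t)/t^{1/3}$ has a limit in $[0,\infty]$, and let $i\in\{1,2\}$. Then $\HH^h(\mathbf T_i^-)=\infty$ if the equation
\begin{equation}\label{eq:ode}
U'(t)=\frac{\kappa}{(L(t)-U(t))^2}
\end{equation}
has a solution $U<L$ on some half-line $[t_0,\infty)$, and $\HH^h(\mathbf T_i^-)=0$ otherwise. In particular, for $L(t)=at^{1/3}$ the measure is infinite if and only if $a\ge a_*$. For
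\[
L_b(t):=a_*t^{1/3}\Big(1-\frac b{\log^2t}\Big)\qquad(t\text{ large})
\]
it is infinite if and only if $b\le1$.
\end{thm}

We do not treat the transient sets of systems without drift. Nor do we have a test for oscillating $g$, except when $\alpha=\alpha_{\max}$ (Remark \ref{rem:all}).

\subsubsection{First examples and further consequences}
Consider Example \ref{ex:rw} with $c_1<c_2$, and write $t=\log(1/r)$. The recurrent set has infinite measure for the gauge $r^{\delta_0}\sqrt t/\log t$ and measure zero for $r^{\delta_0}\sqrt t/(\log t)^{1+\epsilon}$. The orbits tending to $-\infty$ have infinite measure for $r^{\delta_0}\exp(at^{1/3})$ if
\begin{equation}\label{eq:rw}
a\ge a_*=\frac{3\delta_0}2\Big(\frac{3\pi^2\log^2(c_2/c_1)}{4\log2}\Big)^{1/3},
\end{equation}
and measure zero if $a<a_*$. The bounded orbits have measure zero for all these gauges.

Finally, we answer the question on Kleinian groups raised above. The case $g=1$ corresponds to the dichotomy of Rees.

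\begin{cor}\label{cor:K}
Let $G$ be a non-elementary Schottky group and $N$ a normal subgroup with $G/N\cong\Z^d$, $d\geq1$. Let $h(r)=r^{\delta_G}g(\log(1/r))$ be a gauge with $g$ non-decreasing. Then the radial limit set of $N$ has $\HH^h$-measure $0$ or $\HH^h(\Lambda(G))$ according as $\sum g(n)n^{-d/2}$ converges or diverges.
\end{cor}

\section{Preliminaries and basic definitions}

The letters $c,C$ denote positive constants which may change from line to line. They may depend on the system and on fixed parameters, but not on variable words or times. We write $\asymp$ for comparability up to such constants and $\omega\preceq\tau$ if $\omega$ is a prefix of $\tau$. Let $\F_n$ be the $\sigma$-algebra generated by the cylinders of length $n$. The standard facts on Gibbs measures used below can be found in \cite{Bow,PP}.

Fix $\alpha$ in the interior of $\Rot(\psi)$. By the variational principle,
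\[
s_\alpha(q)=\max_\nu\frac{\operatorname{ent}(\nu)+\langle q,\int\psi_\alpha\,d\nu\rangle}{-\int\varphi\,d\nu},
\]
where $\nu$ runs over the invariant probability measures. So the analytic function $s_\alpha$ is convex and tends to infinity with $|q|$. Let $q=q_\alpha$ be a minimiser and put
\[
\mu:=\mu_{\delta_\alpha\varphi+\langle q,\psi_\alpha\rangle},\qquad \lambda:=-\int\varphi\,d\mu,\qquad Z_n:=S_n\psi_\alpha .
\]
Differentiating the pressure shows that $\int\psi_\alpha\,d\mu=0$ and that the Hessian of $s_\alpha$ at $q$ is $Q/\lambda$, where $Q$ is the asymptotic covariance matrix of $Z_n$. Since $\Rot(\psi)$ lies in no hyperplane, no $\langle v,\psi\rangle$ with $v\neq0$ is cohomologous to a constant. Hence $Q$ is positive definite and the minimiser is unique. Moreover, $s_\alpha(0)=\delta$ and $\nabla s_\alpha(0)$ is a positive multiple of $\alpha_{\max}-\alpha$. So the conditions $q=0$, $\delta_\alpha=\delta$ and $\alpha=\alpha_{\max}$ are equivalent.

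The Gibbs property gives
\begin{equation}\label{eq:qb}
\mu[uv]\asymp\mu[u]\mu[v]\qquad(uv\in\Sigma^\star).
\end{equation}
We use three consequences of the spectral gap of the transfer operator, the last by analytic perturbation \cite{GH,PP}. There are $\rho\in(0,1)$ and $\epsilon_0>0$ such that
\begin{gather}
\Big|\E(f\circ\sigma^{n+j}\mid\F_n)-\int f\,d\mu\Big|\le C\rho^j\int|f|\,d\mu\qquad(f\in L^1(\mu)),\label{eq:mix}\\
\int\langle v,Z_n\rangle^2d\mu=n\langle v,Qv\rangle+O(1)\qquad(v\in\R^d\text{ fixed}),\label{eq:cov}\\
\int\e^{i\langle\xi,Z_n\rangle}d\mu=(1+O(|\xi|))\chi(\xi)^n+O(\rho^n)\qquad(|\xi|\le\epsilon_0),\label{eq:char}
\end{gather}
where $\chi(\xi)=1-\frac12\langle\xi,Q\xi\rangle+O(|\xi|^3)$ and $|\chi(\xi)|\le\e^{-c|\xi|^2}$. Expectations are always taken with respect to $\mu$.

Define
\[
M_n:=\sum_{k\ge0}\E(\psi_\alpha\circ\sigma^k\mid\F_n),\qquad X_n:=-\langle q,M_n\rangle .
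\]
By \eqref{eq:mix} and H\"older continuity, the series converges and $M_n-Z_n$ is uniformly bounded. Thus $(M_n)$ and $(X_n)$ are martingales starting at $0$, with increments bounded by some $D\ge1$. Write $M(\omega)$ and $X(\omega)$ for the values of $M_{|\omega|}$ and $X_{|\omega|}$ on $[\omega]$. Then
\begin{gather}
M(uv)=M(u)+M(v)+O(1)\qquad(uv\in\Sigma^\star),\label{eq:add}\\
r_\omega^{\delta_\alpha}\asymp\mu[\omega]\,\e^{X(\omega)},\label{eq:size}
\end{gather}
the latter by the Gibbs property. So cylinders with very negative $X$ are cheap to use in a cover.

For $Y\subset\Sigma$ let $\M^h(Y):=\lim_{N\to\infty}\inf\sum h(r_\omega)$, where the infimum is over all covers of $Y$ by cylinders $[\omega]$ with $|\omega|\geq N$. This is an outer measure. The next lemma applies to $\alpha$-regular gauges, because they satisfy $h(2r)\le2^{\delta_\alpha}h(r)$.

\begin{lem}\label{lem:net}
Suppose $h(2r)\le Ch(r)$. Then $\HH^h(\Pi Y)\asymp\M^h(Y)$ for all $Y\subset\Sigma$. If $Y$ carries a probability measure $\nu$ with $\max_{|\omega|=n}\nu[\omega]/h(r_\omega)\to0$, then $\HH^h$ is not $\sigma$-finite on $\Pi Y$.
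\end{lem}
\begin{proof}
Condition (G1) gives $\HH^h(\Pi Y)\le C\M^h(Y)$. Conversely, take a cover of $\Pi Y$ by sets of small positive diameter, and replace each set by the boundedly many cylinders from (G2). These cover $Y$. For the last claim, if $A\subset\Lambda$ has finite measure, then $\M^h(\Pi^{-1}A)<\infty$, and hence $\Pi^{-1}A$ is $\nu$-null.
\end{proof}

\section{Fluctuation estimates and recurrence properties}

We begin with a coarse local limit theorem. Since the window may be large, no aperiodicity is needed.

\begin{lem}\label{lem:llt}
For each fixed $K$ we have $\mu(|M_n-z|\le K)\le C(n+1)^{-d/2}$ for all $n$ and $z$. There is $K_0$ such that $\mu(|M_n-z|\le K_0)\ge cn^{-d/2}$ for all large $n$ and all $|z|\le\sqrt n$.
\end{lem}
\begin{proof}
It suffices to prove this for $Z_n$. Let $f$ be a Schwartz function whose Fourier transform is supported in $\{|\xi|\le\epsilon_0\}$, and let $p_Q$ be the centred Gaussian density with covariance $Q$. Fourier inversion, \eqref{eq:char} and dominated convergence give
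\[
n^{d/2}\int f(Z_n-z)\,d\mu=p_Q(z/\sqrt n)\int f(y)\,dy+o(1)
\]
uniformly in $z$. Choose such a function $f_0\ge0$ with $f_0(0)>0$, for instance the square of a real function with half the bandwidth. Taking $f=f_0$ gives the upper bound for small balls, and hence for all $K$. For the lower bound take $f(y)=(1-|y|^2/R^2)f_0(y)$. This function is bounded, is non-positive for $|y|\geq R$, and has positive integral when $R$ is large.
\end{proof}

In the next two lemmas we assume $q\ne0$. Put $\varsigma^2:=\langle q,Qq\rangle>0$. For every $j\geq 1$ we have $X_{m+n}-X_m=-\langle q,Z_n\rangle\circ\sigma^{m+j}+O(j)$. Taking $j=\lceil n^{1/6}\rceil$ and using \eqref{eq:mix} and \eqref{eq:cov}, we obtain
\begin{equation}\label{eq:var}
\E\big((X_{m+n}-X_m)^2\mid\F_m\big)=\varsigma^2n\,(1+O(n^{-1/3})).
\end{equation}

\begin{lem}\label{lem:ballot}
Fix $b>0$. For $n\ge1$, $m\geq0$ and $y\ge0$ the following bounds hold, and they also hold with $-X$ in place of $X$.
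\begin{enumerate}
\item[(i)] $\mu(X_{m+j}-X_m\ge-y\text{ for }0\le j\le n\mid\F_m)\le C(1+y)n^{-1/2}$.
\item[(ii)] $\mu(X_j\ge-b\log(j+2)\text{ for }0\le j\le n)\le Cn^{-1/2}$.
\item[(iii)] $\mu(X_{n-j}-X_n\ge-b\log(j+2)\text{ for }0\le j\le n)\le Cn^{-1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We condition on $\F_m$. Fix $\ell$ such that the conditional variance in \eqref{eq:var} over $\ell$ steps is always at least $1$. Stop the martingale $(X_{m+i\ell}-X_m)_{i}$ at the first index $i_0$ at which it leaves $[-y,\sqrt n]$. The stopped martingale has mean zero and values in $[-y-D\ell,\sqrt n+D\ell]$. Hence it exits at the upper end with probability at most $(y+D\ell)/\sqrt n$. Its variance, and therefore $\E i_0$, is at most $(y+D\ell)(\sqrt n+D\ell)$. On the event in (i), either the exit is at the upper end or $i_0>n/\ell$. Markov's inequality finishes the proof.

(ii) Let $N$ be the first $j$ with $X_j<-b\log(j+2)$. Put
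\[
b_k:=b\log(2^{k+1}+2),\quad p_k:=\mu(N>2^k),\quad u_k:=\int_{\{N>2^k\}}(X_{2^k}+b_k+D)\,d\mu .
\]
By (i), $p_{k+1}\le C2^{-k/2}u_k$. On $\{N>2^k\}$ the martingale $X_{\min(j,N)}+b_k+D$ is non-negative for $2^k\le j\le2^{k+1}$. Thus
\[
u_{k+1}\le u_k+(b_{k+1}-b_k)p_{k+1}\le(1+C2^{-k/2})u_k .
\]
So $(u_k)$ is bounded and $p_k\le C2^{-k/2}$.

(iii) Pass to the two-sided shift. Up to a bounded error, $(X_{n-j}-X_n)_{j}$ has the law of the Birkhoff sums of $\langle q,\psi_\alpha\rangle\circ\sigma^{-1}$ under $\sigma^{-1}$. The inverse shift is again a mixing subshift of finite type, and $\mu$ is an equilibrium state of a H\"older potential for it. By Sinai's lemma \cite[Lemma 1.6]{Bow}, every H\"older function is cohomologous to one depending only on the future of this system. The proof of (ii) used only that $X$ is the martingale attached to a centred H\"older function of positive asymptotic variance. It therefore applies to the reversed system, and the bounded errors are absorbed by enlarging $b$.
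\end{proof}

\begin{lem}\label{lem:three}
Fix $b,K>0$. For $0\le k\le n$ and $z\in\R^d$, let $B$ be the set on which $|M_n-z|\le K$ and $X_{n-j}-X_n\ge-b\log(j+2)$ for $0\le j\le k$. Then for every $A\in\F_{\lfloor n/3\rfloor}$,
\[
\mu(A\cap B)\le C\mu(A)\,(n+1)^{-d/2}(k+1)^{-1/2}.
\]
\end{lem}
\begin{proof}
Write the words of length $n$ making up $A\cap B$ as $uvw$, with $|u|=\lfloor n/3\rfloor$ and $|w|=\lfloor k/3\rfloor$. Then $[u]\subset A$. By \eqref{eq:add}, $w$ satisfies the condition of Lemma \ref{lem:ballot}(iii) with a larger $b$. Given $u$ and $w$, the vector $M(v)$ is confined to a ball of bounded radius, and $|v|\ge n/3$. Now use \eqref{eq:qb} and sum first over $v$, by Lemma \ref{lem:llt}, and then over $u$ and $w$.
\end{proof}

The last lemma of this section allows any $q$, and $\gamma$ is as in Theorem \ref{thm:E}. Its lower bound uses the cyclic rearrangement trick of Dvoretzky and Motzkin \cite{DM}.

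\begin{lem}\label{lem:exc}
There are $K,b,n_1>0$ with the following property. Call $\omega\in\Sigma^\star$ a \emph{return word} if $|M(\omega)|\le K$. For a return word $\omega$ and $n\ge n_1$, let $\G_n(\omega)$ be the set of return words $\tau\succeq\omega$ such that $|\tau|=|\omega|+n$ and $X(\eta)\ge-b$ whenever $\omega\preceq\eta\preceq\tau$. Then
\begin{equation}\label{eq:low}
\sum_{\tau\in\G_n(\omega)}\mu[\tau]\ge c\,\mu[\omega]\,n^{-\gamma},
\end{equation}
and for every $\eta\succeq\omega$ with $|\eta|=|\omega|+m$ and $m\le n$,
\begin{equation}\label{eq:up}
\sum_{\tau\in\G_n(\omega),\ \tau\succeq\eta}\mu[\tau]\le C\mu[\eta]\,\e^{X(\eta)}(n-m+1)^{-\gamma}.
\end{equation}
\end{lem}
\begin{proof}
Fix $p$ such that any two admissible words can be joined by a word of length $p$. Consider the words $u$ of length $n-2p$ with $|M(u)+M(\omega)|\le K_0$. By Lemma \ref{lem:llt}, their total measure is at least $cn^{-d/2}$ once $n$ is large in terms of $K$.

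For each such $u$ choose a word $e$ of length $p$ with $ueu$ admissible. Write $ue=v'v''$, where $v'$ minimises $X$ among the prefixes of $ue$. If $q=0$, take $v'$ to be empty. Put $\tau:=\omega e'v''v'$, where $e'$ is a joining word of length $p$. By \eqref{eq:add}, $|M(\tau)|\le K_0+C_0$ with $C_0$ independent of $K$. We now fix $K:=K_0+C_0$.

For $\zeta\preceq v''$, minimality gives $X(\zeta)\ge X(v'\zeta)-X(v')-C\ge-C$. For $\zeta\preceq v'$ it gives
\[
X(v''\zeta)\ge X(ue)-X(v')+X(\zeta)-C\ge X(ue)-C,
\]
and $X(ue)$ is bounded. Hence $\tau\in\G_n(\omega)$ for a suitable $b$. We have $\mu[\tau]\asymp\mu[\omega]\mu[u]$, and $u$ is determined by $\tau$ and $|v'|$. So $u\mapsto\tau$ is at most $(n+1)$-to-one, and it is injective if $q=0$. This proves \eqref{eq:low}.

For \eqref{eq:up} write $\tau=\eta v$, so that $|M(v)+M(\eta)|\le C$. If $q=0$, apply \eqref{eq:qb} and Lemma \ref{lem:llt}. Let $q\neq0$. The sum is empty unless $X(\eta)\ge-b$. Every $\zeta\preceq v$ satisfies $X(\zeta)\ge-X(\eta)-C$ and $X(\zeta)-X(v)\ge-C$. Apply Lemma \ref{lem:three} with $k=|v|$, where $A$ imposes the first condition up to time $|v|/3$, and bound $\mu(A)$ by Lemma \ref{lem:ballot}(i). The words $v$ then have total measure at most $C(1+b+X(\eta))(|v|+1)^{-1-d/2}$. Finally, $1+b+X(\eta)\le\e^{b+X(\eta)}$.
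\end{proof}

\section{Hausdorff measure of the $\alpha$-escaping sets}

Let $E:=\{\liminf|M_n|<\infty\}$, so that $\mathbf E(\alpha)=\Pi E$. Put $\underline g(t):=g(t\min|\varphi|)$ and $\overline g(t):=g(t\max|\varphi|)$. By \eqref{eq:size},
\begin{equation}\label{eq:w}
c\,\mu[\omega]\e^{X(\omega)}\underline g(|\omega|)\le h(r_\omega)\le C\mu[\omega]\e^{X(\omega)}\overline g(|\omega|).
\end{equation}
Since $g$ is monotone, comparison with an integral shows that the convergence of $\sum g(an)n^{-\gamma}$ does not depend on $a>0$.

\begin{proof}[Proof of Theorem \ref{thm:E}, convergence case]
Let first $q=0$. The set where $|M_n|\le K$ infinitely often is covered by the words with $|\omega|\ge N$ and $|M(\omega)|\le K$. By Lemma \ref{lem:llt}, their $h$-sum is at most $C\sum_{n\ge N}\overline g(n)n^{-d/2}$, which tends to $0$. Hence $\M^h(E)=0$.

Now let $q\ne0$. Convergence and monotonicity give $\overline g(n)=o(n^{d/2})$. By \eqref{eq:w}, the words of length $n$ with $X(\omega)<-(d/2+2)\log(n+2)$ have $h$-sum $O(n^{-2})$. So the points with infinitely many such prefixes form an $\M^h$-null set. Every other point satisfies, for some $b\in\N$,
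\begin{equation}\label{eq:barrier}
X_j\ge-b\log(j+2)\qquad\text{for all }j\ge0 .
\end{equation}
We enlarge the window to a region resembling a half-space. Put
\[
V(z):=-\langle q,z\rangle+(d+1)\log(1+|z|),\qquad\Omega_K:=\{V\le K\}.
\]
Every bounded set lies in some $\Omega_K$. It therefore suffices to fix $b$ and $K$ and to show that $\M^h(Y)=0$, where $Y$ is the set on which \eqref{eq:barrier} holds and $M_n\in\Omega_K$ infinitely often.

Given $N$, cover each point of $Y$ by its prefix of length $n$, where $n\geq N$ is the first time with $M_n\in\Omega_K$. For $0\le j\le n-N$ we have $V(M_{n-j})\ge V(M_n)$, and hence
\[
X_{n-j}-X_n\ge-(d+1)\log(1+Dj).
\]
Apply Lemma \ref{lem:three} with $k=n-N$, where $A$ imposes \eqref{eq:barrier} up to time $n/3$, and use Lemma \ref{lem:ballot}(ii). For each $z\in\Z^d$, the covering words of length $n$ with $|M(\omega)-z|\le\sqrt d$ have total measure at most
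\[
Cn^{-(d+1)/2}(n-N+1)^{-1/2}.
\]
As $M(\omega)\in\Omega_K$, these words satisfy $\e^{X(\omega)}\le C(1+|z|)^{-d-1}$, which is summable over $\Z^d$. By \eqref{eq:w}, the $h$-sum of the cover is at most
\[
C\sum_{n\ge N}\frac{\overline g(n)}{n^{(d+1)/2}(n-N+1)^{1/2}}\le C\,\frac{\overline g(2N)}{N^{d/2}}+C\sum_{n>2N}\frac{\overline g(n)}{n^{1+d/2}} .
\]
This tends to $0$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}, divergence case]
Suppose first that $\gamma\le1$, that is, $q=0$ and $d\le2$. The sets $A_n:=\{|M_n|\le K_0\}$ satisfy $\mu(A_n)\asymp n^{-d/2}$ for large $n$. By \eqref{eq:qb}, \eqref{eq:add} and Lemma \ref{lem:llt}, we have $\mu(A_m\cap A_n)\le C\mu(A_m)(n-m+1)^{-d/2}$ for $m\le n$. Thus $\sum\mu(A_n)=\infty$ and, for large $N$,
\[
\sum_{m,n\le N}\mu(A_m\cap A_n)\le C\Big(\sum_{n\le N}\mu(A_n)\Big)^2 .
\]
By the Kochen--Stone lemma \cite{KS}, these two properties imply $\mu(\limsup A_n)>0$. Since $E$ is invariant and $\mu$ is ergodic, $\mu(E)=1$. By \eqref{eq:size} and Lemma \ref{lem:net}, $\HH^\delta(\mathbf E(\alpha))>0$ and $\HH^\delta(\Lambda\setminus\mathbf E(\alpha))=0$. This gives the claim both for bounded and for unbounded $g$.

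Now let $\gamma>1$, so that $g$ is unbounded. We build a Cantor set from return words, as in \cite{BJ,GJK}, but each generation will use words of many different lengths. Put $w(\omega):=\mu[\omega]\e^{X(\omega)}\underline g(|\omega|)$. We claim that there is $C_1$ with the following property. Every return word $\omega$ has finitely many \emph{children}, which are pairwise incomparable return words $\tau\succ\omega$, and there is a probability vector $(p_\tau)$ on them with
\begin{equation}\label{eq:children}
p_\tau\le\frac{w(\tau)}{2w(\omega)},\qquad\sum_{\tau\succeq\eta}p_\tau\le C_1\frac{w(\eta)}{w(\omega)}\quad\text{for all }\eta\succeq\omega .
\end{equation}

To prove the claim, let $n_1\le N\le N'$ and $\Theta:=\sum_{n=N}^{N'}\underline g(n/2)n^{-\gamma}$. Distribute a unit mass over $\bigcup_{n=N}^{N'}\G_n(\omega)$ by giving $\tau\in\G_n(\omega)$ a mass proportional to $\underline g(n/2)\mu[\tau]$. Let $P(\eta)$ be the total mass of the words $\tau\succeq\eta$. If $\eta\succeq\omega$ and $|\eta|=|\omega|+m$, then \eqref{eq:low} and \eqref{eq:up} give
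\[
P(\eta)\le\frac{C\mu[\eta]\e^{X(\eta)}}{\Theta\,\mu[\omega]}\sum_{n=\max(N,m)}^{N'}\frac{\underline g(n/2)}{(n-m+1)^{\gamma}} .
\]
Since $\gamma>1$, the terms with $n\le2m$ add up to at most $C\underline g(m)$. The remaining terms add up to at most $2^\gamma\Theta$. As $X(\omega)$ is bounded, we conclude that
\[
P(\eta)\le C_2\frac{w(\eta)}{w(\omega)}\Big(\frac{\underline g(|\omega|)}{\Theta}+\frac{\underline g(|\omega|)}{\underline g(|\eta|)}\Big),
\]
with $C_2\geq1$ independent of $\omega$, $N$ and $N'$. Choose $N$ with $\underline g(N)\ge4C_2\underline g(|\omega|)$. Then use the divergence of the series to choose $N'$ with $\Theta\ge4C_2\underline g(|\omega|)$. Take as children the minimal words among those which received mass, and put $p_\tau:=P(\tau)$. This yields \eqref{eq:children} with $C_1=2C_2$.

Start from the empty word, which is a return word, and repeatedly divide the mass among the children according to $(p_\tau)$. This defines a probability measure $\nu$ on $E$. By \eqref{eq:children}, words $\omega$ of generation $k$ satisfy $\nu[\omega]\le2^{-k}w(\omega)/w(\varnothing)$. If $\nu[\eta]>0$ and the longest constructed prefix of $\eta$ has generation $k$, then
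\[
\nu[\eta]\le C_12^{-k}w(\eta)/w(\varnothing)\le C2^{-k}h(r_\eta).
\]
Each generation is finite, so $k\to\infty$ uniformly as $|\eta|\to\infty$. By Lemma \ref{lem:net}, $\HH^h$ is not $\sigma$-finite on $\mathbf E(\alpha)$. In particular $\HH^h(\mathbf E(\alpha))=\infty=\HH^h(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Eu}]
Fix $\epsilon\in(0,\delta_\alpha/2)$ and a large $n$. Take $\G_n(\omega)$ as the children of a return word $\omega$, and divide the mass in proportion to $\mu$. The resulting measure $\nu$ lives on $\{\sup_j|M_j|\le K+Dn\}$. By \eqref{eq:low} and \eqref{eq:size},
\[
\nu[\eta]\le C_n(n^\gamma/c)^{|\eta|/n}r_\eta^{\delta_\alpha}\le C_nr_\eta^{\delta_\alpha-\epsilon}
\]
if $n$ is large enough. By Lemma \ref{lem:net}, $\dim_H\mathbf E_u(\alpha)\ge\delta_\alpha-2\epsilon$, and $\epsilon$ is arbitrary. This proves the first assertion, since there $h(r)\ge r^s$ for some $s<\delta_\alpha$ and all small $r$.

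For the second, fix $R$ and consider the words all of whose prefixes satisfy $|M|\le R$. Cut them into blocks of a large fixed length. By \eqref{eq:qb}, \eqref{eq:add} and Lemma \ref{lem:llt}, those of length $n$ have total measure at most $C\e^{-cn}$. By \eqref{eq:size}, the sum of $r_\omega^s$ over all these words is finite for some $s<\delta_\alpha$. Hence, for each $r$, the set $\Pi\{\sup_j|M_j|\le R\}$ is covered by $Cr^{-s}$ sets of diameter at most $r$. If $\limsup\log h(r)/\log r\ge\delta_\alpha$, then $\liminf r^{-s}h(r)=0$, so this set is $\HH^h$-null. Now take the union over $R\in\N$.
\end{proof}

\begin{rem}\label{rem:all}
For $\alpha=\alpha_{\max}$, Theorem \ref{thm:E} settles all gauges. By (G1), (G2) and \eqref{eq:size}, a subset of $\Lambda$ of diameter $r$ is covered by $C(r/r')^\delta$ sets of diameter at most $r'$, for any $r'\le r$. So $\HH^h\asymp\HH^{h_*}$ on $\Lambda$, where $h_*(r):=\inf_{r'\le r}(r/r')^\delta h(r')$ is either zero or $\alpha$-regular. The passage to $h_*$ cannot be omitted. If $d\ge3$, $g\geq1$ and $\liminf g=1$, then $h_*(r)=r^\delta$ and $\mathbf E(\alpha)$ is null, although $\sum g(n)n^{-d/2}$ may diverge.
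\end{rem}

\section{Hausdorff measure of the transient sets}

In this section $d=1$, $\alpha=0$ and $\alpha_{\max}>0$. Then $q<0$, so $X_n=|q|M_n$. Also $\kappa\lambda=\pi^2\varsigma^2/2$. We first prove a small deviation estimate of Mogul'ski\u\i\ type \cite{Mog} with a power saving in the error.

\begin{lem}\label{lem:strip}
Let $J$ be a closed interval of sufficiently large length $W$, and let $p:=\mu(X_{m+j}\in J\text{ for }0\le j\le n\mid\F_m)$. Then
\[
\log p\le-\kappa\lambda nW^{-2}+C(\log W+nW^{-17/8}).
\]
If $X_m$ is within $D$ of the centre of $J$, then $\log p\ge-\kappa\lambda nW^{-2}-C(1+nW^{-17/8})$.
\end{lem}
\begin{proof}
Measure positions from the centre of $J$. Put $\epsilon:=W^{-1/8}$, $\ell:=\lfloor W^{3/4}\rfloor$ and
\[
\xi_\pm:=\frac\pi W(1\pm2\epsilon),\qquad f_\pm(x):=\cos(\xi_\pm x)\pm\epsilon,\qquad\beta_\pm:=\tfrac12\xi_\pm^2\varsigma^2\ell .
\]
An increment of $X$ over $\ell$ steps has conditional mean zero and modulus at most $D\ell$. Taylor's formula and \eqref{eq:var} give, for every $i$,
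\[
\E(f_\pm(X_{i+\ell})\mid\F_i)=(1-\beta_\pm)f_\pm(X_i)\pm\beta_\pm\epsilon+O(\beta_\pm\epsilon^2).
\]
For large $W$ the left side is thus at least $(1-\beta_+)f_+(X_i)$ for the upper sign, and at most $(1-\beta_-)f_-(X_i)$ for the lower sign.

We have $f_-\ge\epsilon$ on $J$ and $f_-\ge0$ within distance $D\ell$ of $J$. Discarding the paths which end outside $J$ therefore only decreases the expectation of $f_-$. Iteration gives $p\le\epsilon^{-1}(1-\beta_-)^{\lfloor n/\ell\rfloor}$.

The set $J':=J\cap\{f_+>0\}$ is an interval at distance at least $\epsilon W/4>D\ell$ from the complement of $J$. A path starting in $J'$ thus stays in $J$ for $\ell$ steps, and discarding the paths which end outside $J'$ only increases the expectation of $f_+$. Iteration gives $p\ge\frac12f_+(X_m)(1-\beta_+)^{\lceil n/\ell\rceil}$.

Since $\beta_\pm=\kappa\lambda\ell W^{-2}(1+O(\epsilon))$, both bounds follow.
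\end{proof}

Call a continuous function $L$ \emph{passable} if, on some half-line, there is a locally Lipschitz $U<L$ with $U'\ge\kappa(L-U)^{-2}$ almost everywhere. This property is preserved when $L$ is increased. It is equivalent to the condition in Theorem \ref{thm:T}. Indeed, the solution of \eqref{eq:ode} with the same initial value increases and stays below $U$, so it exists for all later times. Put $w_0:=(6\kappa)^{1/3}$, so that $a_*=3w_0/2$.

\begin{lem}\label{lem:ode}
Let $L(t)\sim a_*t^{1/3}$ be passable and let $U<L$ solve \eqref{eq:ode} on a half-line. Then $L(t)-U(t)\sim w_0t^{1/3}$, and $L(t)-t^{5/16}$ is passable. Moreover, $L_b$ is passable if and only if $b\le1$.
\end{lem}
\begin{proof}
Regard $a:=t^{-1/3}L$ and $u:=t^{-1/3}U$ as functions of $x=\log t$. Then \eqref{eq:ode} becomes
\[
\dot u=\Phi(a-u)+\frac{a_*-a}3,\qquad\Phi(w):=\frac\kappa{w^2}+\frac{w-a_*}3 .
\]
The function $\Phi$ is strictly convex on $(0,\infty)$, with minimum $\Phi(w_0)=0$ and $\Phi''(w_0)=1/w_0$. Given $\epsilon>0$, for large $x$ the derivative $\dot u$ is bounded below by a positive constant whenever $|u-(a_*-w_0)|\ge\epsilon$. As $u<a$ is bounded above, this forces $u\to a_*-w_0$, which is the first claim.

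Fix $\beta\in(5/16,1/3)$ and put $\widetilde U:=U-t^\beta$. Since $2\kappa(L-U)^{-3}\sim1/(3t)$, for large $t$ we have
\[
\kappa\,(L-t^{5/16}-\widetilde U)^{-2}=U'-\big(\tfrac13+o(1)\big)t^{\beta-1}\le\widetilde U'.
\]
So $L-t^{5/16}$ is passable.

For $L=L_b$ substitute $a-u=w_0(1-2y)$. For small $y$ the equation reads
\[
\dot y=y^2+\frac b{4x^2}+O(|y|^3+x^{-3}).
\]
The function $y=-1/(2x)-1/(2x\log x)$ satisfies $\dot y=y^2+1/(4x^2)+1/(4x^2\log^2x)$. For large $x$ it is thus a supersolution when $b\le1$, and $L_b$ is passable. If $b>1$ and $L_b$ were passable, there would be a solution with $y\to0$. Then $z:=xy$ would satisfy
\[
x\dot z=z+(1+o(1))z^2+b/4+o(1)\ge c(1+z^2).
\]
This would make $\arctan z$ unbounded, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
If $\lim L(t)/t^{1/3}>a_*$, then eventually $L\ge L_0$. If the limit is less than $a_*$, then eventually $L\le L_2$. By monotonicity in the gauge and Lemma \ref{lem:ode}, it suffices to prove the criterion when $L(t)\sim a_*t^{1/3}$. The explicit cases then follow from Lemma \ref{lem:ode} as well.

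Let $T_n$ be the function equal to $\log(1/r_\omega)$ on each cylinder $[\omega]$ of length $n$. On this cylinder, \eqref{eq:size} gives
\begin{equation}\label{eq:hT}
h(r_\omega)\asymp\mu[\omega]\exp(X_n+L(T_n)).
\end{equation}
Like $Z_n$, the process $T_n-\lambda n$ is within bounded distance of a martingale with bounded increments. The maximal Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:azuma}
\mu\Big(\max_{j\le n}|T_{m+j}-T_m-\lambda j|\ge y\Bigm|\F_m\Big)\le C\e^{-cy^2/n}.
\end{equation}
Put $n_k:=k^6$, $t_k:=\lambda n_k$ and $\Delta_k:=t_{k+1}-t_k\asymp k^5$. \emph{Block $k$} consists of the times $n_k\le n\le n_{k+1}$.

\smallskip
\emph{If $L$ is not passable, then $\HH^h(\mathbf T_2^-)=0$.}
Fix $K$. By \eqref{eq:hT} and \eqref{eq:azuma}, the words of length $n$ with $X_n\le K$ and $T_n>\lambda n+n^{3/4}$ have $h$-sum at most $C\exp(Cn^{1/3}-c\sqrt n)$, which is summable. It therefore suffices to fix $N$ and to show that $\M^h(Y)=0$, where
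\[
Y:=\{X_n\le K\text{ for all }n,\ \ T_n\le\lambda n+n^{3/4}\text{ for all }n\ge N\}.
\]
For large $k$ we have $T_n\le t_{k+2}$ on $Y$ throughout block $k$.

Take $k_0$ large, put $U_{k_0}:=0$, and define recursively
\[
W_k:=L(t_{k+2})-U_k+3k^{7/4},\qquad U_{k+1}:=U_k+(1-k^{-1/5})\,\kappa\Delta_kW_k^{-2}.
\]
We stop at the first $k$ with $W_k<k^{7/4}$. Before that, $k^{7/4}\le W_k\le Ck^2$ and $U_{k+1}-U_k\le Ck^{3/2}$.

The recursion must stop. Otherwise let $U$ be the piecewise linear function with $U(t_{k+2})=U_k$. On $(t_{k+2},t_{k+3})$ we have
\[
U'=(1-O(k^{-1/5}))\,\kappa W_k^{-2}\ge\kappa(W_k+Ck^{9/5})^{-2},\qquad W_k\le L-U+Ck^{7/4}.
\]
Since $t^{5/16}\asymp k^{15/8}$ there, $L+t^{5/16}$ would be passable. By Lemma \ref{lem:ode}, so would $L$.

Now run through the blocks $k\ge k_0$ in order. Cover a point of $Y$ by its prefix of length $n$ as soon as $X_n\le2k^{7/4}-W_k$ at some time $n$ of the current block $k$. When the recursion stops, this threshold exceeds $K$, so all of $Y$ gets covered.

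The cylinders used in block $k$ are disjoint. They lie in the set where $2j^{7/4}-W_j<X_n\le K$ throughout block $j$, for all $k_0\le j<k$. The interval allowed in block $j$ has length at most $W_j$. The error in Lemma \ref{lem:strip}, relative to the main term $\kappa\Delta_jW_j^{-2}$, is $O(j^{-1}\log j+j^{-7/32})=o(j^{-1/5})$. So this set has measure at most $\e^{-U_k}$.

By \eqref{eq:hT}, each cylinder used in block $k$ satisfies $h(r_\omega)\le C\mu[\omega]\exp(U_k-k^{7/4})$. The $h$-sum of the cover is thus at most $C\sum_{k\ge k_0}\exp(-k^{7/4})$. This tends to $0$ as $k_0\to\infty$.

\smallskip
\emph{If $L$ is passable, then $\HH^h(\mathbf T_1^-)=\infty$.}
By Lemma \ref{lem:ode}, there is $U$ on a half-line with
\[
U'=\kappa W^{-2},\qquad W:=L-t^{5/16}-U\sim w_0t^{1/3}.
\]
By the mean value theorem, $W$ takes on $[t_{k-2},t_{k-1}]$ a value $W_k\asymp k^2$ with
\[
\kappa\Delta_{k-2}W_k^{-2}=U(t_{k-1})-U(t_{k-2})\asymp k .
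\]
Put $J_k:=[-k-W_k,-k]$. Let $A_k\in\F_{n_{k+1}}$ be the event that $X_{n_{k+1}}\in J_k$ and that, throughout block $k$, $X_n$ stays within distance $1$ of $J_{k-1}\cup J_k$ and
\[
|T_n-T_{n_k}-\lambda(n-n_k)|\le k^{7/2}.
\]
We claim that for large $k$, on $\{X_{n_k}\in J_{k-1}\}$,
\begin{equation}\label{eq:Ak}
\mu(A_k\mid\F_{n_k})\ge\exp\big(U(t_{k-2})-U(t_{k-1})-Ck^{3/4}\big).
\end{equation}

Let $x=X_{n_k}$ and let $x'$ be the centre of $J_k$. Suppose $x<x'$; the case $x>x'$ is symmetric. By optional stopping, $X$ leaves $(x-1,x')$ at the upper end with probability at least $1/(x'-x+D+1)\ge ck^{-2}$. By Lemma \ref{lem:ballot}(i), the exit takes more than $C'k^4$ steps with at most half this probability, if $C'$ is a large constant. So with probability at least $ck^{-2}$ the path comes within $D$ of $x'$ before the block ends, without leaving the permitted region.

By Lemma \ref{lem:strip}, it then stays in $J_k$ for the rest of the block with probability at least $\exp(-\kappa\Delta_kW_k^{-2}-Ck^{3/4})$. Replacing $\Delta_k$ by $\Delta_{k-2}$ changes the exponent by $O(1)$. By \eqref{eq:azuma}, the condition on $T_n$ fails with probability at most $C\e^{-ck^2}$, which is negligible in comparison. This proves \eqref{eq:Ak}.

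Fix a large $k_0$. By Lemma \ref{lem:llt} there is a word $\omega_0$ of length $n_{k_0}$ with $X(\omega_0)\in J_{k_0-1}$. Define a probability measure $\nu$ on $[\omega_0]$ by drawing the letters of block $k\geq k_0$ according to $\mu$, conditioned on $\F_{n_k}$ and on $A_k$. Then $X_n\to-\infty$ on the support of $\nu$.

Let $\nu[\eta]>0$, with $n=|\eta|$ in block $k$ and $k$ large. By \eqref{eq:Ak},
\[
\nu[\eta]\le\mu[\eta]\exp\big(U(t_{k-1})+Ck^{7/4}\big).
\]
On $[\eta]$ we have $|T_n-\lambda n|\le Ck^{9/2}$, so that $T_n\ge t_{k-1}$. We also have
\[
X_n\ge-\max(W_{k-1},W_k)-k-1\ge U(t_{k-3})+t_{k-3}^{5/16}-L(t_{k-1})-k-1 .
\]
Since $U(t_{k-1})-U(t_{k-3})=O(k)$, it follows from \eqref{eq:hT} that
\[
\nu[\eta]/h(r_\eta)\le\exp(Ck^{7/4}-ck^{15/8})\to0 .
\]
Lemma \ref{lem:net} completes the proof.
\end{proof}

\section{Examples and an application to Kleinian groups}

\begin{example}
In Example \ref{ex:rw} with $\alpha=0$, the measure $\mu$ is the $(1/2,1/2)$-Bernoulli measure, so $c_1^{\delta_0}\e^{-q_0}=c_2^{\delta_0}\e^{q_0}=1/2$. Hence $q_0=\frac12\delta_0\log(c_1/c_2)$, $Q=1$ and $\lambda=(\log2)/\delta_0$. Then $\kappa=\pi^2q_0^2/(2\lambda)$ gives \eqref{eq:rw}.
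\end{example}

We turn to the boundary of the rotation set. Note that $\mathbf E(\alpha)$ is empty for $\alpha\notin\Rot(\psi)$.

\begin{prop}\label{prop:face}
Let $\Sigma$ be a full shift and let $\psi$ depend only on the first letter. Suppose that $\alpha$ lies in the relative interior of a face $\mathcal P$ of the polytope $\Rot(\psi)$, and let $I_0$ be the set of letters $i$ with $\psi(i)\in\mathcal P$. Let $h$ be a gauge with $h(2r)\le Ch(r)$. Then $\mathbf E(\alpha)$ is $\HH^h$-null if and only if the $\alpha$-escaping set of the subsystem $I_0^{\N}$ is $\HH^h$-null. The same holds for $\mathbf E_u(\alpha)$.
\end{prop}
\begin{proof}
Some linear functional vanishes on $\psi(i)-\alpha$ for $i\in I_0$ and is positive on it for all other letters. So a sequence with $\liminf|S_n\psi_\alpha|<\infty$ contains only finitely many letters outside $I_0$. Both symbolic sets are therefore of the form $\bigcup_{\omega}\omega Y$, where $Y$ is the corresponding set of the subsystem. Since $r_{\omega\tau}\asymp r_\omega r_\tau$, we have $\M^h(\omega Y)=0$ if and only if $\M^h(Y)=0$.
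\end{proof}

If $\dim\mathcal P\ge1$, Theorems \ref{thm:E} and \ref{thm:Eu} apply to the subsystem with $d=\dim\mathcal P$. If $\mathcal P$ is a vertex, both escaping sets of the subsystem are the whole of $\Pi(I_0^{\N})$.

\begin{example}\label{ex:boundary}
For $d=2$, dependence on two letters already destroys the dimension formula on the boundary. Let $F(x)=4x\bmod1$, coded by $\{1,2,3,4\}^{\N}$. Put $\theta(1)=\theta(2)=1$ and $\theta(3)=\theta(4)=-1$, and let
\[
\psi(x):=\big(|\theta(x_1)-\theta(x_2)|,\ \theta(x_1)\big).
\]
If the first coordinate of $S_n\psi(x)$ does not tend to infinity, then $\theta(x_n)$ is eventually constant and the second coordinate diverges. So $\mathbf E(0)$ is empty. On the other hand, there are $4^n$ words consisting of $n$ letters from $\{1,2\}$ followed by $n$ letters from $\{3,4\}$. They have bounded $\psi$-sums and $r_\omega=4^{-2n}$. Hence the $0$-Poincar\'e exponent is at least $1/2$.
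\end{example}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Code $\Lambda(G)$ by the infinite reduced words in free generators $g_1,\dots,g_k$ and their inverses. This is a mixing subshift of finite type. After changing the geometric potential by a coboundary to make it negative, we are in our setting, with $\delta=\delta_G$ \cite{Bow79}.

Let $\psi(x)$ be the image of the letter $x_1$ in $G/N=\Z^d$. The geodesic ray from a base point $o$ to $\Pi(x)$ stays at bounded distance from the path $(x_1\cdots x_no)_n$. It thus returns to a bounded neighbourhood of $No$ at arbitrarily late times if and only if $S_n\psi(x)$ visits some finite set infinitely often. So the radial limit set of $N$ is $\mathbf E(0)$.

The fixed points of the shift show that $\Rot(\psi)$ contains the images of all $g_i^{\pm1}$. These span $\R^d$, so $0$ is an interior point. By \cite[Proposition 5.4]{GJK}, we have $\mu_{\delta\varphi}[g_i]=\mu_{\delta\varphi}[g_i^{-1}]$ for all $i$. Hence $\alpha_{\max}=0$, and Theorem \ref{thm:E} applies with $\gamma=d/2$.
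\end{proof}

\end{document}
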